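\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\fus}{\boxtimes}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\w}{\omega}
\newcommand{\pf}{\noindent\textbf{Proof:}\quad}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
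\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A conformal field theory of central charge 48\\
with no primary below the black hole threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that there is a unitary rational full conformal field theory with
central charges $(48,48)$ whose lightest non-vacuum Virasoro primary has
scaling dimension $4=c/12$. Thus no such primary lies below the black hole
threshold $(c-1)/12$ of three-dimensional gravity, and the gap is larger than
that of Witten's hypothetical extremal theory with the same central charge.
The theory is obtained from six copies of the vertex operator algebra $V_L^+$
of the Barnes--Wall lattice of rank 16, by a simple current extension and two
orbifold constructions with discrete torsion.
\end{abstract}

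\section{Introduction}

The moonshine vertex operator algebra $V^\natural$ of \cite{FLM} has no vector
of weight one. Hence the conformal field theory
$V^\natural\otimes\ol{V^\natural}$, which has central charge $c=24$, has no
non-vacuum primary of scaling dimension less than $2=c/12$. This property has
a meaning in three-dimensional gravity. Call the least dimension of a
non-vacuum Virasoro primary, of any spin, the \emph{gap} of a theory. In a
theory dual to gravity without matter one expects the light states to be
descendants of the vacuum, and the other primaries to be black holes, which
begin at dimension $(c-1)/12$ (cf.\ \cite{Wi} \cite{MW}). So one asks for which
$c$ there is a compact unitary theory with gap at least $(c-1)/12$. The known
consequences of modular invariance, such as Hellerman's upper bound
$c/6+0.474$ on the gap \cite{He}, leave room for such theories. The difficulty
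is to construct them.

Witten \cite{Wi} proposed to look for them at $c=24k$ in the factorized form
$V\otimes\ol{V}$, with the threshold imposed on each factor separately. Then
$V$ must be an extremal holomorphic vertex operator algebra (VOA) in the sense
of H\"ohn \cite{Ho}. The first open case is $c=48$. Gaiotto \cite{Ga} argued that
an extremal VOA of this central charge cannot have Monster symmetry, and Lin and
Pei \cite{LP} showed that a conjecture of Segal, Stolz and Teichner would
exclude it altogether. Holomorphic VOAs with $c=48$ and few light states were
constructed in \cite{GK}, but they have primaries of weight two.

It is therefore natural to give up factorization. Even the existence of a full
theory with gap greater than two was open until recently. Keller, Roberts and
Roberts \cite{KRR} obtained gap 4 at $c=128$ from the Barnes--Wall lattice of
rank 128, assuming that a certain anomaly vanishes. Ji and Tian \cite{JT} then
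constructed full theories with gap 3 at $c=48$ and at infinitely many larger
values, and with gap 4 at $c=2^m$ for odd $m\geq 7$. All these gaps lie below
the threshold. In the literature known to us, no theory with $c>25$ reaches it.

The purpose of this paper is to settle the question at $c=48$.

\begin{introthm}\label{main}
There is a unitary rational full conformal field theory with central charges
$(48,48)$ and a unique vacuum whose gap is equal to $4$.
\end{introthm}

The precise meaning of ``full conformal field theory'' is given in Definition
\ref{df:full}. Compared with \cite{JT}, the theorem raises the gap at $c=48$
from 3 to 4, and lowers the central charge needed for gap 4 from 128 to 48.
Since $4>47/12$, we have:

\begin{introcor}
At $c=48$ there is a compact unitary theory in which every non-vacuum primary
has scaling dimension greater than $(c-1)/12$.
\end{introcor}

A holomorphic VOA of central charge 48 always has a non-vacuum primary of
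weight at most 3 \cite{Ho}. Therefore:

\begin{introcor}
The largest gap at $c=48$ is not attained by a tensor product of a holomorphic
and an antiholomorphic theory, whether or not an extremal VOA exists.
\end{introcor}

Our statement concerns scaling dimensions only. The theory has primary currents
of spin 4, so it does not satisfy the stronger requirement that both weights of
every non-vacuum primary be at least $(c-1)/24$.

Let us outline the construction. Let $Y=V_L^+$, where $L$ is the Barnes--Wall
lattice of rank 16. By Shimakura \cite{Sh1}, $\aut(Y)$ has a normal subgroup
$S\simeq 2^{16}$. The fixed point subalgebra $B=(Y^{\otimes 3})^S$ has very few
vectors of weight less than 4. We pair the left-moving and right-moving
$B$-modules by an autoequivalence which matches light modules with heavy ones.
It depends on an isometry of order 15, which we write down, and on an
alternating form on $S$, whose existence we prove by counting. In the resulting
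theory all states of dimension less than 4 come from the Virasoro vectors of
the six factors. We remove the unwanted ones by an orbifold with respect to a
group $\Z_3\times\Z_3$ containing the cyclic permutation of the factors. Each
twisted sector contains just one state which could spoil the gap, and a discrete
torsion removes all eight of them.

Several ingredients come from earlier work. Extraspecial groups acting on
Barnes--Wall lattices were used to remove light states in \cite{KRR}, and the
cancellation of left and right anomalies is central in \cite{JT}. Gluing three
copies of a VOA of type $V_L^+$ by means of the quadratic space of its modules is
the method of \cite{Sh2}. Discrete torsion is due to Vafa \cite{Va}. No computer
calculation is used below.

\section{Full theories and their orbifolds}

Every VOA in this paper is obtained from a lattice VOA by taking tensor
products and fixed points of finite solvable groups of unitary automorphisms.
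Such a VOA $V$ is simple, unitary and strongly rational \cite{DL} \cite{CM}, and
its modules form a unitary modular tensor category $\CC(V)$ \cite{Hu} \cite{OA}.
We write $\fus$ for the fusion product and for the Deligne product, and
$\rho(M)$ for the top weight of an irreducible, possibly twisted, module $M$.

\subsection{Full theories}

\begin{df}\label{df:full}
A \emph{full theory} over $V$ is a Lagrangian algebra $F$ in
$\CC(V)\fus\CC(V)^{\mathrm{rev}}$, that is, a connected \'etale algebra with no
irreducible local module other than itself. As a space, $F$ is a finite direct
sum of modules $M\otimes\ol{N}$. A vector of weights $(a,\bar a)$ has
\emph{dimension} $\Delta=a+\bar a$ and \emph{spin} $a-\bar a$. The \emph{gap} of
$F$ is the least positive dimension of a vector which is primary for both
Virasoro algebras.
\end{df}

This is the usual notion of a unitary rational conformal field theory with a
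unique vacuum. Such an $F$ is a modular invariant full field algebra with
integral spins \cite{Ko} \cite{KR}. It is the bulk algebra of a theory in the
sense of \cite{FRS} (see \cite{KR}), and it is a Q-system by \cite{CGGH}. We may
always regard it as a full theory over a fixed point subalgebra of $V$.

Each braided autoequivalence $\varphi$ of $\CC(V)$ gives a full theory
(cf.\ \cite{DNO})
\[
  F_\varphi=\bigoplus_X X\otimes\ol{\varphi(X)},
\]
where $X$ runs over the irreducible $V$-modules. Note that
$\rho(X)\equiv\rho(\varphi(X)) \bmod \Z$.

\begin{lem}\label{lift}
Suppose that the global dimension of $\CC(V)$ is a power of $2$. Let
$\Gamma\subset\aut(V)$ be a finite group whose elements commute with $\varphi$
up to isomorphism. Then the automorphisms of $F_\varphi$ which extend some
$\gamma\otimes\bar\gamma$, $\gamma\in\Gamma$, form an extension of $\Gamma$ by a
$2$-group. In particular, a subgroup of $\Gamma$ of odd order lifts to
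$F_\varphi$, uniquely up to conjugacy.
\end{lem}

\pf The $\gamma$-conjugate of the algebra $F_\varphi$ is
$F_{\gamma\varphi\gamma^{-1}}\simeq F_\varphi$, so $\gamma\otimes\bar\gamma$
extends. An automorphism trivial on $V\otimes\ol V$ is a scalar on each summand.
These scalars form a character of the universal grading group of $\CC(V)$, whose
order divides the global dimension. The last assertion is the
Schur--Zassenhaus theorem. \qed

\subsection{Twisted modules and discrete torsion}

Let $G\subset\aut(V)$ be a finite solvable group. The twisted $V$-modules form
a $G$-crossed braided category whose equivariantization is $\CC(V^G)$ \cite{Mc}.
We use the following consequences (cf.\ \cite{Ki} \cite{DGNO}).

\begin{itemize}
\item[(T1)] The irreducible $V^G$-modules correspond to pairs consisting of a
$G$-orbit of irreducible twisted modules $M$ and an irreducible projective
representation of the stabilizer of $M$, with the cocycle by which the
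stabilizer acts on $M$. They are the multiplicity spaces in $M$.
\item[(T2)] The number of irreducible $h$-twisted modules equals the number of
$h$-stable irreducible modules. The squares of their quantum dimensions add up
to the global dimension of $\CC(V)$.
\item[(T3)] Suppose that all irreducible $V$-modules are simple currents and
form a $2$-group $R$. If $h$ has odd order or acts trivially on $R$, then the
fixed subgroup $R^h$ acts simply transitively, by fusion, on the irreducible
$h$-twisted modules, and $(1-h)R$ acts trivially.
\end{itemize}

Let $S\subset\aut(V)$ be abelian. We identify $\chi\in S^*$ with the eigenspace
of $V$ for $\chi$, which is a simple current of $V^S$. A $V^S$-module has
\emph{degree} $s$ if it occurs in an $s$-twisted $V$-module, and then its
monodromy with $\chi$ is $\chi(s)$. Let $\beta$ be an alternating bicharacter of
$S$. If we rescale the tensor structure of the identity functor of the crossed
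category by a 2-cocycle with commutator $\beta$, we obtain a braided
autoequivalence $\Phi_\beta$ of $\CC(V^S)$. It is the identity in degree $0$, and
\[
  \Phi_\beta(X)=X\fus\beta(s,\cdot)\qquad\text{for $X$ of degree $s$}.
\]
The corresponding theory is the orbifold of the diagonal theory of $V$ with
discrete torsion $\beta$:
\begin{equation}\label{torsion}
  F_{\Phi_\beta}=\bigoplus_{s\in S}
  \Big(\bigoplus_M M\otimes\ol M\Big)^{\beta(s,\cdot)} .
\end{equation}
Here $M$ runs over the irreducible $s$-twisted $V$-modules, and the superscript
denotes an eigenspace for the natural action of $S$.

\subsection{Orbifolds of a full theory}

Statement (T2) is categorical, and it holds equally for automorphisms of a
connected \'etale algebra and its local modules. So does the orbifold theory of
holomorphic VOAs. For a finite abelian group $H$ of automorphisms of a full
theory $F$, it says the following (cf.\ \cite{Ki} \cite{KO} \cite{Da}).

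\begin{itemize}
\item[(O1)] For $h\in H$ there is a unique irreducible $h$-twisted module
$F(h)$. Its partition function is the image of the graded trace of $h$ on $F$
under $\tau\mapsto-1/\tau$.
\item[(O2)] The local $F^H$-modules form a twisted quantum double of $H$, with a
class $\alpha\in H^3(H,\C^\times)$ called the anomaly. If $F(h)$ contains a
vector of spin $0$, then $\alpha$ vanishes on $\la h\ra$.
\item[(O3)] If $\alpha=0$, there are linear actions $\pi_h$ of $H$ on the spaces
$F(h)$ such that $\bigoplus_h F(h)^H$ is a full theory, called an
\emph{$H$-orbifold} of $F$. The $H$-orbifolds form a torsor under the alternating
bicharacters $\epsilon$ of $H$, where $\epsilon$ multiplies $\pi_h$ by
$\epsilon(h,\cdot)$. For each of them, $\SL_2(\Z)$ permutes the graded traces
$Z(h,k;\tau)$ of $\pi_h(k)$ on $F(h)$ in the same way as it permutes the pairs
$(h,k)$.
\end{itemize}

The next lemma allows us to compute a twisted module in a simpler theory.

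\begin{lem}\label{compare}
Let $F^0$ be a connected \'etale subalgebra of two full theories $F$ and $F'$.
Let $h$ denote automorphisms of order $3$ of $F$ and $F'$ which restrict to the
same non-trivial automorphism of $F^0$. If $F^0$ is the only $h$-stable
irreducible local $F^0$-module, then $F(h)\simeq F'(h)$ as twisted
$F^0$-modules.
\end{lem}

\pf Let $d^2$ be the global dimension of the category of local $F^0$-modules. By
(T2) there is exactly one irreducible $h$-twisted $F^0$-module, and its quantum
dimension is $d$. The Lagrangian algebras $F$ and $F'$ have quantum dimension
$d$ over $F^0$, and hence so do $F(h)$ and $F'(h)$. \qed

\section{The Barnes--Wall VOA}

Let $L$ be the Barnes--Wall lattice of rank 16 (cf.\ \cite{CS} \cite{Gr}). It is
even, with minimum norm 4, and $2L^*\subset L\subset L^*\simeq L/\sqrt2$. The
group $L/2L^*\simeq 2^8$ has 135 classes of minimum norm 4, each containing 16
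mutually orthogonal pairs of minimal vectors, and 120 classes of minimum norm 6.
The isometry group is $E.\Omega_8^+(2)$. Here $E=2_+^{1+8}$ acts absolutely
irreducibly on $\C\otimes L$ and trivially on $L/2L^*$.

Let $\theta\in\aut(V_L)$ be a lift of $-1$, and set $Y=V_L^+$. Then $Y_1=0$, so
all automorphisms of $Y$ are unitary \cite{CKLW}.

\begin{thm}\label{known}
\emph{(\cite{ADL} \cite{Sh1})}\\
(1) The irreducible $Y$-modules $Y_x$ are simple currents, indexed by a group
$R\simeq\F_2^{10}$. The function $q(x)=2\rho(Y_x)\bmod 2$ is a non-degenerate
quadratic form of plus type, and $\rho(Y_x)\in\{1,3/2\}$ for $x\neq0$.\\
(2) The image of $\aut(Y)$ in $O(R)$ is $\Omega_{10}^+(2)$, and the kernel $S$ is
elementary abelian of order $2^{16}$.\\
(3) Let $x_0\in R$ be the singular vector given by $V_L^-$. Its stabilizer in
$\aut(Y)$ is $C_{\aut(V_L)}(\theta)/\la\theta\ra=\Hom(L,\pm1).(O(L)/\pm1)$, and
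$x_0^\perp/\la x_0\ra\simeq L^*/L$.
\end{thm}

\subsection{The group $S$}

For $\lambda\in L^*$ let $f_\lambda$ be the automorphism which multiplies
$e^v$ by $(-1)^{(\lambda,v)}$. For $\mu\in L^*$, it interchanges $V_{\mu+L}^+$
and $V_{\mu+L}^-$ if $(\lambda,2\mu)$ is odd. So $f_\lambda\in S$ implies
$\lambda\in L$. The image of $S$ in $O(L)/\pm1$ is a normal 2-subgroup, and so
lies in $E/\pm1$. By comparing orders we get an exact sequence
\begin{equation}\label{S}
  0\to\{f_\lambda\mid\lambda\in L/2L^*\}\to S\to E/\pm1\to 0.
\end{equation}

\begin{lem}\label{YS}
The vectors of $Y^S$ of weight at most $3$ are spanned by $\mathbf{1}$, $\w$ and
$L(-1)\w$.
\end{lem}

\pf By \eqref{S}, $Y^S\subset V_{2L^*}$, and $2L^*$ has minimum norm 8. So the
vectors in question are $E$-invariants of the Heisenberg subalgebra. As
$-1\in E$, they contain zero or two oscillators. As $E$ is absolutely
irreducible, its only invariant bilinear forms are the multiples of the inner
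product. \qed

\medskip
The non-trivial irreducible $\F_2\Omega_{10}^+(2)$-modules of dimension at most 16
are the natural module and the two half-spin modules. By \eqref{S},
$\Omega_8^+(2)$ has two composition factors of dimension 8 on $S$. Hence $S$ is a
half-spin module. We recall its structure (cf.\ \cite{Ch} \cite{Li}). There are
two orbits on $S\setminus\{0\}$, of lengths 2295 and 63240. The elements $s$ of
the first are called \emph{pure}. They correspond bijectively to the maximal
totally singular subspaces $N_s\subset R$ in one of the two families. Two members
of this family meet in odd dimension, and a totally singular 2-space lies in 15
members. The stabilizer of a pure $s$ in $\Omega_{10}^+(2)$ is
$2^{10}{:}\GL(N_s)$. Its only proper non-zero submodule in $R$ is $N_s$. On $S$
it has a composition series
\[
  0\subset\la s\ra\subset K_s\subset S,\qquad
  (K_s/\la s\ra)^*=\textstyle\bigwedge^2N_s,\qquad S/K_s\simeq N_s .
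\]
Thus we regard $\bigwedge^2N_s$ as the group of characters of $K_s$ which are
trivial on $s$.

\begin{lem}\label{s-twisted}
Let $0\neq s\in S$.\\
(1) If $s$ is not pure, all weights of $s$-twisted $Y$-modules are at least
$3/4$.\\
(2) If $s$ is pure, each weight of an $s$-twisted $Y$-module is $1/2$ or at least
$1$. The set $\Sigma_s$ of irreducible $s$-twisted modules of top weight $1/2$
has $32$ elements, each with a one-dimensional top level. It is a single orbit
under fusion by $N_s$, and $S$ acts on it by fusion through the map
$S\to S/K_s\simeq N_s$.
\end{lem}

\pf First let $s=f_\lambda$ with $\lambda\in L\setminus 2L^*$. By (T1), an
irreducible $s$-twisted $Y$-module occurs in an $f_\lambda$-twisted or a
$\theta f_\lambda$-twisted $V_L$-module. Those of the second kind have weights at
least $16/16=1$. Those of the first kind are the spaces $V_{v/2+L}$ with
$v\in\lambda+2L^*$, and $e^{v/2}$ has weight $(v,v)/8$.

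If the class of $\lambda$ has minimum norm 6, all weights are at least $3/4$. If
it has minimum norm 4, all its norms are divisible by 4, so that the weights are
$1/2$ or at least 1. Its 16 pairs $\pm v$ of minimal vectors give 16 different
cosets $v/2+L$, since $L$ has no roots. Each of these modules splits under
$\theta$ into two inequivalent twisted $Y$-modules with one-dimensional top
levels.

The two kinds of classes therefore lie in different orbits on $S$. The 135
classes of the second kind are permuted by a parabolic subgroup, so one of them
is fixed by a Sylow 2-subgroup of $\Omega_{10}^+(2)$. Hence they lie in the orbit
of odd length, and are pure. This proves everything but the last sentence.

By (T3), $R$ acts simply transitively on the irreducible $s$-twisted modules.
The action of $S$ commutes with that of $R$, so it is given by a homomorphism
$b:S\to R$, equivariant under the stabilizer of $s$. We have $b\neq0$, because
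$E$ moves the lines $\C v$. We have $|b(S)|\leq32$, because $\Sigma_s$ is
$S$-stable. Hence $b(S)=N_s$ and $\ker b=K_s$. \qed

\subsection{Two automorphisms of odd order}

Let $R'=\F_4^3$ with $q(a)=\sum a_i\bar a_i$, and let $R''=\F_{16}$ with
$q(b)=\tr_{\F_4/\F_2}(b^5)$. Both forms are of minus type, so we can identify $R$
with $R'\perp R''$. Take $\xi\in\F_4$ of order 3 and $\zeta\in\F_{16}$ of order
5, and define commuting isometries
\[
  g(a_1,a_2,a_3;b)=(\xi a_1,\xi a_2,\xi a_3;\zeta b),\qquad
  t(a_1,a_2,a_3;b)=(\xi a_1,a_2,a_3;b).
\]
By Witt's theorem we may choose the identification so that $tx_0=x_0$. The group
$\la g,t\ra$ has odd order. We lift it isomorphically to $\aut(Y)$ and keep the
same letters. We shall often use the following two facts.
\begin{equation}\label{fpf}
  R^g=0,\qquad S^t=0 .
\end{equation}
The first is clear. The second holds because $t$ has eigenvalues
$\xi,\xi^{-1},1,\dots,1$ on $R$, so that its eigenvalues on a half-spin module are
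square roots of $\xi^{\pm1}$.

\begin{lem}\label{t-twisted}
There is an irreducible $t$-twisted $Y$-module $Q$ with top weight $5/9$ and a
one-dimensional top level. Every other irreducible $t$-twisted module has top
weight at least $13/18$. The same holds for $t^{-1}$.
\end{lem}

\pf By Theorem \ref{known} (3), $t$ comes from an automorphism of $V_L$ of order 3
commuting with $\theta$, that is, from the standard lift of an isometry $t$ of
$L$. This isometry has no non-zero fixed vector on $L/2L^*$, by \eqref{S} and
\eqref{fpf}. It has a 6-dimensional fixed space on
$2L^*/2L\simeq x_0^\perp/\la x_0\ra$. So $L^t$ has rank 6.

By (T1) we have to examine the $t$-twisted and $\theta t$-twisted $V_L$-modules,
which are described in \cite{BK}. For an isometry with eigenvalues
$e^{2\pi i r_j}$, $0\leq r_j<1$, all weights are at least
$\frac14\sum r_j(1-r_j)$. This number is $5/9$ for $t$, and it is
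$25/72+6/16=13/18$ for $-t$.

Let $\mathrm{pr}=(1+t+t^2)/3$. The irreducible $t$-twisted $V_L$-modules are
indexed by the classes $\mu+L\in(L^*/L)^t$, and we may take $t\mu=\mu$. The top
weight of such a module is $5/9+\min(\nu,\nu)/2$, where $\nu$ runs over
$\mu+\mathrm{pr}(L)$. For $\nu=\mathrm{pr}(\kappa)$ with $\kappa\in L^*$ we have
$3(\nu,\nu)=(\kappa,\kappa)+2(\kappa,t\kappa)\in\Z$. So $\nu\neq0$ gives weight at
least $5/9+1/6=13/18$. The value $\nu=0$ occurs only if $3\mu\in L$, that is,
only for the trivial class.

It remains to consider this one module. Its top level is an irreducible
projective representation of a finite abelian 3-group, on which $\theta$ acts by
inversion. If the top level had dimension greater than one, $\theta$ would not
be a scalar on it. There would then be exactly two irreducible $t$-twisted
$Y$-modules of top weight $5/9$. The automorphism $g$, which has odd order and
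commutes with $t$, would fix both. This contradicts (T3) and $R^g=0$. So the top
level is one-dimensional. The other weights of this module are at least
$5/9+1/6$, since an oscillator adds at least $1/3$. \qed

\subsection{Choice of the discrete torsion}

For a pure $s$ set
\[
  I_s=N_s\cap g^{-1}N_s,\qquad
  D_s=\{a\wedge b+ga\wedge gb\mid a,b\in I_s\}\subset\textstyle\bigwedge^2N_s .
\]
Note that $0\in D_s$.

\begin{lem}\label{count}
$\sum_{s\ \mathrm{pure}}|D_s|\leq2700$.
\end{lem}

\pf We first count the non-zero $x=(a;b)\in R$ with $q(x)=(x,gx)=0$. We have
$(a,ga)=q(a)$ and $(b,gb)=\tr_{\F_4/\F_2}(\gamma b^5)$, where
$\gamma=\zeta+\zeta^{-1}\in\F_4\setminus\F_2$. So the conditions read
$q(a)=q(b)=(b,gb)$. The last equality holds for $b=0$ and for the five $b$ with
$b^5=(1+\gamma)^{-1}$, and these five have $q(b)=1$. As $R'$ has 27 non-zero
singular vectors and 36 non-singular ones, the number of $x$ is
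$27+5\cdot36=207$.

For each such $x$, the totally singular 2-space $\la x,gx\ra$ lies in 15 of the
spaces $N_s$. Therefore
\begin{equation}\label{3105}
  \sum_{s\ \mathrm{pure}}(|I_s|-1)=207\cdot15=3105 .
\end{equation}
Each $\dim I_s$ is odd. There are nine singular $\F_4$-lines $\ell$ in $R'$. No
two of them lie in the same $N_s$, since $R'$ has Witt index 2. So 135 of the
spaces $N_s$ contain such a line, and for these $\ell\subset I_s$ and
$\dim I_s\geq3$. Since $135\cdot7+2160=3105$, equation \eqref{3105} shows that
$\dim I_s=3$ in these 135 cases and $\dim I_s=1$ in the remaining 2160.

If $\dim I_s=1$, then $D_s=\{0\}$. If $\dim I_s=3$, then $D_s$ lies in the image of
a linear map on the 3-dimensional space $\bigwedge^2I_s$. This map kills
$\bigwedge^2\ell$ because $g\ell=\ell$, and so $|D_s|\leq4$. The sum is thus at
most $2160+4\cdot135=2700$. \qed

\begin{prop}\label{beta}
There is a $t$-invariant alternating bicharacter $\beta$ of $S$ such that
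$\beta(s,\cdot)|_{K_s}\notin D_s$ for every pure $s$.
\end{prop}

\pf By \eqref{fpf}, $t$ makes $S$ a vector space over $\F_4$. Choose a Hermitian
form $\eta$ on it uniformly at random, and put $\beta=(-1)^{\tr\,\eta}$. Then
$\beta$ is alternating and $t$-invariant. For $s\neq0$ the only constraint on the
functional $\eta(s,\cdot)$ is $\eta(s,s)\in\F_2$. So $\beta(s,\cdot)$ is uniformly
distributed on the characters of $S$ trivial on $s$. For pure $s$, its
restriction to $K_s$ therefore lies in $D_s$ with probability $|D_s|/2^{10}$.

Since $t$ commutes with $g$, this event is the same for $s$, $ts$ and $t^2s$. By
Lemma \ref{count}, the probability that it occurs for some $s$ is at most
$2700/(3\cdot1024)<1$. \qed

\medskip
We fix such a $\beta$ for the rest of the paper.

\section{Gluing of left and right movers}

Let $A=Y^{\otimes3}$, with the diagonal action of $\aut(Y)$ and the permutation
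action of $\sym_3$. Let $p\in\sym_3$ be a 3-cycle. The irreducible $A$-modules
$A_x$ are indexed by $x\in R^3$, and we have an orthogonal decomposition
\[
  R^3=\{(d,d,d)\mid d\in R\}\perp P,\qquad P=\{x\mid x_1+x_2+x_3=0\}.
\]
Let $u$ be the isometry of $R^3$ which is the identity on the first summand and
acts on $P$ by $g$. Its graph $\NN=\{(x,ux)\}$ is a code of length 6 over $R$.

\begin{lem}\label{code}
Every non-zero word of $\NN$ has at least four non-zero entries.
\end{lem}

\pf Both $x$ and $ux$ are non-zero. If $x=(a,0,0)$, then
$ux=(a,(1+g)a,(1+g)a)$, which has three non-zero entries since $R^g=0$. The same
computation applies to the other positions, and to $u^{-1}$. So if one half of a
word has only one non-zero entry, the other half has three. \qed

\medskip
Now set $B=A^S$. The category $\CC(B)$ has global dimension $2^{62}$.

\begin{lem}\label{factor}
There is a factorization $\CC(B)=\DD\fus\PP$, stable under
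$\aut(Y)\times\sym_3$, such that $S^*\subset\DD$ and the irreducible objects of
$\PP$ are simple currents, one in each $A_x$ with $x\in P$.
\end{lem}

\pf The group $S$ acts projectively on $Y_a$, and $H^2(S,\C^\times)$ has exponent
2. So $S$ acts linearly on $A_{(a,a,0)}$ and $A_{(0,a,a)}$, and by (T1) these
modules split into simple currents of $B$. These words generate $P$. Hence the
irreducible $B$-submodules of the $A_x$, $x\in P$, form an abelian 2-group
$\tilde P$ of simple currents, which is an extension of $P$ by $S^*$.

The element $p$ acts trivially on $S^*$ and has no non-zero fixed vector on $P$.
So $\tilde P=S^*\times[\tilde P,p]$, and $[\tilde P,p]\simeq P$. Let $\PP$ be the
subcategory generated by $[\tilde P,p]$. Its twists are given by the
non-degenerate form $q|_P$, so it is modular. By M\"uger's theorem \cite{Mu},
$\CC(B)=\DD\fus\PP$, where $\DD$ is the centralizer of $\PP$. As $\PP$ has degree
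0, we have $S^*\subset\DD$. The stability is clear from the construction. \qed

\medskip
We denote the object of $\PP$ contained in $A_x$ simply by $x$. Braided
autoequivalences of $\PP$ correspond to isometries of $P$. So we can define
\[
  \varphi=\Phi_\beta\circ(\id_\DD\fus g),\qquad F=F_\varphi .
\]
Here $\Phi_\beta$ preserves $\DD$ and is the identity on $\PP$. The
autoequivalence $\varphi$ commutes up to isomorphism with $t$ and with $\sym_3$,
since these preserve $\beta$ and commute with $g$.

An irreducible object of $\DD$ of degree 0 lies in some $A_x$ with $x\perp P$.
Hence, for an irreducible $B$-module $X$,
\begin{equation}\label{covers}
  X\subset A_x\quad\Longrightarrow\quad\varphi(X)\subset A_{ux}.
\end{equation}

\begin{lem}\label{light}
Let $s$ be pure. An irreducible $B$-module of degree $s$ has top weight $3/2$ or
at least $2$. Those of top weight $3/2$ are of the form
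\[
  X_x=x\fus X_0\fus\chi_x,\qquad x\in P\cap N_s^3,
\]
with $X_0\in\DD$ and $\chi_x\in S^*$. A character fixes $X_x$ under fusion if and
only if it is trivial on $K_s$. Moreover there is $\varepsilon\in\{0,1\}$,
independent of $x$, such that $\chi_x|_{K_s}=\varepsilon\,x_1\wedge x_2$.
\end{lem}

\pf By Lemma \ref{s-twisted}, the weights of $s$-twisted $A$-modules are $3/2$ or
at least 2. The weight $3/2$ occurs precisely in the modules
$M_1\otimes M_2\otimes M_3$ with $M_i\in\Sigma_s$, once in each. Fix
$M\in\Sigma_s$. The $S$-orbits of these modules are represented by
$A_x\fus M^{\otimes3}$ with $x\in P\cap N_s^3$, and each stabilizer is $K_s$. The
projective action of $K_s$ preserves the one-dimensional top level, so it can be
made linear. By (T1), each orbit gives one irreducible $B$-module for each
character of $K_s$, and $S^*$ permutes these through restriction to $K_s$.
Exactly one of them has top weight $3/2$. We call it $X_x$.

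The module $X_0$ is $p$-stable. So its component in $\PP$ is trivial, and
$X_0\in\DD$. Both $X_x$ and $x\fus X_0$ lie in $A_x\fus M^{\otimes3}$. Hence
$X_x=x\fus X_0\fus\chi_x$ for a character $\chi_x$ whose restriction to $K_s$ is
unique. The object $x$ has trivial twist and centralizes $\DD$, while $X_x$ and
$X_0$ have the same twist. This forces $\chi_x(s)=1$, that is,
$\chi_x|_{K_s}\in\bigwedge^2N_s$.

By uniqueness, the map $x\mapsto\chi_x|_{K_s}$ is equivariant under the
stabilizer of $s$ in $\aut(Y)$, which induces $\GL(N_s)=\GL_5(2)$. The subgroup of
$\GL(N_s)$ fixing $x_1$ and $x_2$ fixes no vector of $\bigwedge^2N_s$ except $0$
and $x_1\wedge x_2$. Since $\GL(N_s)$ is transitive on independent pairs, the
last assertion follows. \qed

\begin{thm}\label{glued}
Every summand $X\otimes\ol{\varphi(X)}$ of $F$ with $X\neq B$ consists of vectors
of dimension at least $4$.
\end{thm}

\pf Let $s$ be the degree of $X$. We must show that
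$\rho(X)+\rho(\varphi(X))\geq4$.

Let $s=0$ and $X\subset A_x$. If $x\neq0$, the inequality follows from
\eqref{covers}, Lemma \ref{code} and Theorem \ref{known} (1). If $x=0$, then $X$ is
a non-trivial element of $S^*$ and $\varphi(X)=X$. Since $A_1=0$, we have
$\rho(X)\geq2$.

If $s\neq0$ is not pure, both top weights are at least $9/4$ by Lemma
\ref{s-twisted}.

Let $s$ be pure, and suppose that the inequality fails. The two top weights are
congruent modulo $\Z$, so by Lemma \ref{light} both are $3/2$. Then $X=X_x$ and
$\varphi(X)=X_y$ for some $x,y\in P\cap N_s^3$. On the other hand,
\[
  \varphi(X_x)=gx\fus X_0\fus\chi_x\fus\beta(s,\cdot).
\]
Comparing the components in $\PP$ gives $y=gx$, and so $x_1,x_2\in I_s$. Comparing
the components in $\DD$ then gives
\[
  \beta(s,\cdot)|_{K_s}=\varepsilon\,(x_1\wedge x_2+gx_1\wedge gx_2)\in D_s .
\]
This contradicts Proposition \ref{beta}. \qed

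\section{The $\Z_3\times\Z_3$-orbifold}

Let $H=\la p,t\ra\simeq\Z_3\times\Z_3$. By Lemma \ref{lift} we can regard $H$ as a
group of automorphisms of $F$.

\begin{prop}\label{untwisted}
The vectors of $F^H$ of dimension less than $4$ are Virasoro descendants of the
vacuum. Moreover $F^H$ contains a primary vector of dimension $4$.
\end{prop}

\pf Let $\w_1,\w_2,\w_3$ be the Virasoro vectors of the three factors of $A$, and
let $\w$ be their sum. By Lemma \ref{YS} and $Y_1=0$, the vectors of $B$ of weight
at most 3 are spanned by $\mathbf 1$, the $\w_i$ and the $L(-1)\w_i$. By Theorem
\ref{glued}, these vectors and their right-moving counterparts span the part of
$F$ of dimension less than 4. Their $p$-invariant combinations are descendants
of the vacuum. The vector
$\sum_i(\w_i-\w/3)\otimes\ol{(\w_i-\w/3)}$ is a non-zero $H$-invariant primary of
weights $(2,2)$. \qed

\subsection{Twisted sectors}

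\begin{lem}\label{p-sector}
Let $h=p^{\pm1}$. Then $F(h)$ has a one-dimensional subspace of weights
$(16/9,16/9)$, and all its other weight spaces have dimension $\Delta>4$.
\end{lem}

\pf The theories $F$ and $F_{\Phi_\beta}$ over $B$ share the subalgebra
$\bigoplus_{X\in\DD}X\otimes\ol{\Phi_\beta(X)}$. The automorphisms of this
subalgebra trivial on $B\otimes\ol B$ form a 2-group, so we may assume that the
two lifts of $h$ agree on it. Its local modules form
$\PP\fus\PP^{\mathrm{rev}}$, in which $h$ fixes no irreducible object but the
unit. By Lemma \ref{compare} we may replace $F$ by $F_{\Phi_\beta}$.

Let $F'$ be the theory \eqref{torsion} for $V=Y$. It has central charge 16, and we
denote its partition function by $Z'(\tau)$. For $V=A$, the space in parentheses
in \eqref{torsion} is the third tensor power of the corresponding space for
$V=Y$, and we may take $h$ to permute the factors cyclically. In a basis made of
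tensor products of $S$-eigenvectors, only the vectors $v\otimes v\otimes v$
contribute to the trace of $h$. Since $S$ has exponent 2, such a vector has the
same $S$-character as $v$. So the graded trace of $h$ is $Z'(3\tau)$. By (O1) and
the modular invariance of $Z'$, the partition function of $F(h)$ is
$Z'(\tau/3)$. Thus the weights of $F(h)$, with multiplicity, are
\[
  \Big(\frac{16}{9}+\frac a3,\ \frac{16}{9}+\frac{\bar a}3\Big),
\]
where $(a,\bar a)$ runs over the weights of $F'$.

As $32/9+1/2>4$, it is enough to show that $F'$ has no vector with
$0<a+\bar a<3/2$. By Theorem \ref{known} (1), Lemma \ref{s-twisted} and $Y_1=0$,
such a vector would be a combination of the top levels of the spaces
$M\otimes\ol M$ with $M\in\Sigma_s$, for some pure $s$. The group $K_s$ acts
trivially on these top levels. But $\beta(s,\cdot)$ is non-trivial on $K_s$,
because $0\in D_s$. So no such vector occurs in \eqref{torsion}. \qed

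\medskip
For the other elements of $H$ we first describe the twisted $A$-modules. If
$h=t^{\pm1}$, put $W_h=Q^{\otimes3}$, where $Q$ is the $h$-twisted module of
Lemma \ref{t-twisted}. If $h=p^it^j$ with $i,j\neq0$, then $h$ is conjugate to
$p^i$ by a power of $1\otimes t\otimes t^2\in\aut(A)$. So by \cite{BDM} the
irreducible $h$-twisted $A$-modules correspond to the modules $Y_x$, and a vector
of weight $a$ in $Y_x$ acquires the weight $16/9+a/3$. In this case let $W_h$ be
the module corresponding to $Y$ itself. In both cases $W_h$ is the unique
irreducible $h$-twisted $A$-module of least top weight, and so it is $g$-stable.

\begin{lem}\label{other-sectors}
For $h\in H\setminus\la p\ra$ there is an isomorphism of twisted
$B\otimes\ol B$-modules
\begin{equation}\label{Fh}
  F(h)\simeq\bigoplus_{(x,y)\in\NN^h}(A_x\fus W_h)\otimes\ol{(A_y\fus W_h)} .
\end{equation}
The summands are irreducible and pairwise inequivalent.
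\end{lem}

\pf By \eqref{fpf}, $h$ has no non-zero fixed vector on $S$ or on $S^*$. The degree
gives an $S$-grading $F=\bigoplus_sF^s$, and hence an action of $S^*$ on $F$ with
fixed subalgebra $F^0$. An $h$-stable irreducible local $F^0$-module must lie in
the untwisted sector for $S^*$. It is then one of the $F^s$, with $s=0$.

The algebras $A\otimes\ol B$ and $F^0$ centralize each other and have only the
vacuum summand in common. Their fusion product $F^A$ is therefore a connected
\'etale algebra. It has the same quantum dimension as $F$, so it is a full
theory. It contains $A\otimes\ol A$, and by \eqref{covers} it is the simple
current extension
\[
  F^A=\bigoplus_{(x,y)\in\NN}A_x\otimes\ol{A_y}.
\]
The automorphism $h$ acts on both factors of the fusion product, and so on
$F^A$. By Lemma \ref{compare}, $F(h)\simeq F^A(h)$.

The automorphisms of $F^A$ trivial on $B\otimes\ol B$ form an extension of a
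subgroup of $S\times S$ by the dual of $\NN$, which is a 2-group. So all lifts of
$h$ of order 3 are conjugate under it, and the structure of $F^A(h)$ over
$B\otimes\ol B$ does not depend on the lift. Since $u$ commutes with $g$ and $h$,
Lemma \ref{lift} allows us to use a lift which extends $h\otimes\bar h$ on
$A\otimes\ol A$ and commutes with a lift of $g$.

As $F^A(h)$ is irreducible, its irreducible $A\otimes\ol A$-summands form one
orbit under $\NN$. By (T3) this is a free orbit under $\NN^h$. The code $\NN$ is
the graph of an isomorphism commuting with $h$, so by (T2) each summand has
quantum dimension $|\NN:\NN^h|$. The total quantum dimension is $|\NN|$, and so
all multiplicities are one.

The orbit is $g$-stable. It is an affine space over $\F_2$ and $g$ has odd order,
so $g$ fixes a point of it. By (T3) and $R^g=0$, the only $g$-stable irreducible
$h$-twisted $A\otimes\ol A$-module is $W_h\otimes\ol{W_h}$. This proves
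\eqref{Fh}. The last assertion follows from (T1) for the group
$S\rtimes\la h\ra$, since no non-zero element of $S$ commutes with $h$. \qed

\begin{prop}\label{sectors}
Let $1\neq h\in H$. The subspace of $F(h)$ of least dimension $\Delta$ is spanned
by a single vector $\sigma_h$, of spin $0$. Every other weight space of integral
spin has $\Delta\geq4$.
\end{prop}

\pf For $h=p^{\pm1}$ this is Lemma \ref{p-sector}. Otherwise we use \eqref{Fh}.

Let $h=p^it^j$ with $i,j\neq0$. The summand $W_h\otimes\ol{W_h}$ has one vector
with $\Delta=32/9$, and since $Y_1=0$ all others have $\Delta\geq32/9+2/3>4$. In
any other summand both $x$ and $y$ are non-zero. By (T3) neither factor is $W_h$,
so each has top weight at least $16/9+1/3$, and again $\Delta>4$.

Let $h=t^{\pm1}$. The weights of $W_h$ lie in $5/3+\frac13\Z_{\geq0}$, and its top
level is one-dimensional. So $W_h\otimes\ol{W_h}$ has one vector with
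$\Delta=10/3$. Its vectors with $\Delta=11/3$ have spin $\pm1/3$, and the rest have
$\Delta\geq4$. In any other summand, at least four of the six factors are
different from $Q$, by Lemma \ref{code} and (T3). By Lemma \ref{t-twisted},
\[
  \Delta\geq4\cdot\frac{13}{18}+2\cdot\frac59=4. \qquad\qed
\]

\subsection{Removal of the ground states}

The group $H^3(H,\C^\times)\simeq H^4(H,\Z)$ is the space of quadratic forms on
$H\simeq\F_3^2$, and so a class vanishes if it vanishes on all cyclic subgroups.
By Proposition \ref{sectors} and (O2), the anomaly of $H$ is zero. By (O3), $F$
has three $H$-orbifolds.

\begin{lem}\label{ground}
In one of the three $H$-orbifolds, all the vectors $\sigma_h$ are $H$-invariant.
\end{lem}

\pf Let $r\in\sym_3$ be a transposition. By Lemma \ref{lift} and the Frattini
argument, $r$ lifts to an automorphism of $F$ which normalizes $H$. It inverts
$p$ and commutes with $t$, so it inverts the alternating bicharacters of $H$.
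Hence it fixes exactly one of the three orbifolds. We use the actions $\pi_h$ of
this one. Then an operator $\tilde r$ which implements $r$ on $F(t)$ satisfies
\begin{equation}\label{invert}
  \tilde r\,\pi_t(p)\,\tilde r^{-1}=\pi_t(p)^{-1}.
\end{equation}

The $p$-stable summands of $F(t)$ in \eqref{Fh} are
$Q_a^{\otimes3}\otimes\ol{Q_a^{\otimes3}}$, where $Q_a=Y_a\fus Q$ and $a\in R^t$.
They are also $r$-stable. By Schur's lemma, $\pi_t(p)$ acts on such a summand as
$c_a$ times the cyclic permutation, where $c_a^3=1$, and $\tilde r$ acts as a
multiple of the transposition. Then \eqref{invert} gives $c_a=c_a^{-1}$, so that
$c_a=1$. Therefore
\[
  Z(t,p;\tau)=Z(t,p^{-1};\tau)=\sum_{a\in R^t}|\ch_{Q_a}(3\tau)|^2 .
\]
This function is real on the whole upper half plane.

Every pair $(h,k)$ generating $H$ is equivalent under $\SL_2(\Z)$ to $(t,p)$ or
to $(t,p^{-1})$. So by (O3), $Z(h,k;\tau)$ is real. By Proposition \ref{sectors},
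its leading coefficient as $\tau\to i\infty$ is the eigenvalue of $\pi_h(k)$ on
$\sigma_h$. This is a real cube root of unity, and so it is 1. The elements
$k\notin\la h\ra$ generate $H$, and the lemma follows. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{main}:}\quad
Twist the orbifold of Lemma \ref{ground} by a non-trivial alternating bicharacter
$\epsilon$ of $H$, and let
\[
  \tilde F=F^H\oplus\bigoplus_{h\neq1}F(h)^H
\]
be the resulting full theory over $B^H$. It has central charges $(48,48)$. For
$h\neq1$ the group $H$ now acts on $\sigma_h$ by the character $\epsilon(h,\cdot)$,
which is non-trivial. So $\sigma_h$ does not belong to $\tilde F$. All vectors of
$\tilde F$ have integral spin, and hence by Proposition \ref{sectors} the spaces
$F(h)^H$ with $h\neq1$ contain no vector of dimension less than 4. By Proposition
\ref{untwisted}, the gap of $\tilde F$ is equal to 4. \qed

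\medskip
Corollaries 1 and 2 follow as explained in the introduction. In terms of the
partition function, with $q=e^{2\pi i\tau}$, we have shown that
\[
  Z_{\tilde F}(\tau)=(q\bar q)^{-2}\,(1+q^2+\bar q^2+q^3+\bar q^3)+O(1)
  \qquad(\mathrm{Im}\,\tau\to\infty).
\]

\begin{rem}
The only step which is not explicit is the choice of $\beta$. The proof of
Proposition \ref{beta} shows that a proportion at least $31/256$ of the Hermitian
forms on $\F_4^8$ will do. We do not know how many inequivalent theories arise in
this way.
\end{rem}

\begin{rem}
A gap equal to 4 reaches the threshold $(c-1)/12$ only for $c\leq49$. The primary
of Proposition \ref{untwisted} has an analogue for any larger number of factors.
So the present construction does not reach the threshold at $c=72$ or beyond.
\end{rem}

\end{document}
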